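\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}

\title{\bf\Large Random partition and the complete weighted Brace--Daykin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r\ge2$, $0<p<1$ and $q=1-p$. Let $M_r(p)$ be the supremum of the $p$-biased measures of $r$-wise intersecting families with no common element. Brace and Daykin found $M_r(\frac12)$ in 1971, and Tokushige found the whole function $M_3$, leaving $r\ge4$ open. We determine $M_r(p)$ for all $r$ and $p$: if $s=\lceil 1/q\rceil\le r$, then
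$$M_r(p)=\max\{p^{r-s+1},\,p^r(1+rq)\},$$
and otherwise $M_r(p)=1$. When the second term is strictly larger, every nearly optimal family lies in a Brace--Daykin family. This settles two conjectures of Tokushige and gives a Hilton--Milner theorem for $r$-wise intersecting families of sets of linear size. The proof builds the random partition of Wu and Feng one coordinate at a time and removes the blocks that cannot grow.
\end{abstract}

\section{Introduction}

For $0<p<1$ and $q=1-p$, the \textit{$p$-biased measure} of a family $\cA\subseteq2^{[n]}$ is
$$
\mu_p(\cA)=\sum_{A\in\cA}p^{|A|}q^{n-|A|}.
$$
The family is \textit{$r$-wise intersecting} if any $r$ members, not necessarily distinct, share an element. It is \textit{non-trivial} if no element lies in all its members. Let $M_r(p)$ be the supremum of $\mu_p(\cA)$ over all $n$ and all non-trivial $r$-wise intersecting $\cA\subseteq2^{[n]}$. The basic example is the \textit{Brace--Daykin family}
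$$
\cB_r(n)=\{A\subseteq[n]:|A\cap[r+1]|\ge r\},\qquad \mu_p(\cB_r(n))=p^r(1+rq).
$$

Without non-triviality, the maximum measure is $p$ for all $p\le\frac{r-1}{r}$, by a theorem of Frankl and Tokushige \cite{FT03}. Wu and Feng \cite{WF} recently extended this to product measures with up to $r$ coordinates above the threshold. The non-trivial problem is less well understood. Brace and Daykin \cite{BD} proved that $\cB_r(n)$ is optimal at $p=\frac12$. Frankl and Tokushige \cite{FT06} showed that it remains optimal slightly above $\frac12$ when $r\ge13$. Tokushige \cite{T08} proved that it is the unique optimum near $\frac12$ when $r\ge8$, and conjectured the same for $r=6,7$. For small $p$ one can use the Ahlswede--Khachatrian theorem, since any two members of the family share at least $r-1$ elements; see \cite{T22}. The function $M_2$ is classical, and Tokushige determined $M_3$ by linear programming.

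\begin{theorem}[Tokushige \cite{T22}]
The value of $M_3(p)$ is $p^2$ for $p\le\frac13$, $p^3(1+3q)$ for $\frac13\le p\le\frac12$, $p$ for $\frac12<p\le\frac23$, and $1$ for $p>\frac23$.
\end{theorem}

The extension to $r\ge4$ was left open in \cite{T22}. We solve the problem for all parameters.

\begin{theorem}\label{M1}
Let $r\ge2$, $0<p<1$ and $s=\lceil1/q\rceil$. If $s>r$, then $M_r(p)=1$. If $s\le r$, then
$$
M_r(p)=\max\bigl\{p^{r-s+1},\ p^r(1+rq)\bigr\}.
$$
\end{theorem}

For example, $M_4(p)$ equals $p^3$, $p^4(1+4q)$, $p^2$, $p^4(1+4q)$, $p$ and $1$ on the successive intervals with right endpoints $\frac14$, $\frac12$, $\frac{1+\sqrt{17}}8$, $\frac23$, $\frac34$ and $1$. Whenever the Brace--Daykin term is strictly larger, a strong form of stability holds.

\begin{theorem}\label{M2}
Let $r\ge3$. Let $P\subset(0,1)$ be a compact set on which $s=\lceil1/q\rceil$ is constant and $1+rq>p^{1-s}$. There is $\eta>0$ such that, for all $n$ and all $p\in P$, every non-trivial $r$-wise intersecting $\cA\subseteq2^{[n]}$ with
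$$
\mu_p(\cA)\ge p^r(1+rq)-\eta
$$
is contained in an isomorphic copy of $\cB_r(n)$.
\end{theorem}

The case $r=3$, $\frac13<p\le\frac12$ is Conjecture~1 of \cite{T22}, which was proved there for shifted families and $p\ge\frac25$. For $r\ge6$, the inequality $1+rq>p^{1-s}$ holds throughout $\frac1r<p\le\frac23$, so the conjecture of \cite{T08} also follows.

The uniform problem goes back to Hilton and Milner \cite{HM}. Let $m_r(n,k)$ be the largest size of a non-trivial $r$-wise intersecting family in $\binom{[n]}k$. O'Neill and Verstra\"ete \cite{OV} determined it for $n$ large in terms of $k$, and Balogh and Linz \cite{BL} extended their result down to $n$ about $(1+\frac r2)k$. Our theorems cover all but finitely many limiting densities $k/n$.

\begin{theorem}\label{M3}
Fix $r\ge3$ and $0<p<\frac{r-1}r$ such that $1/q$ is not an integer, and put $s=\lceil1/q\rceil$. If $n\to\infty$ and $k/n\to p$, then
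$$
m_r(n,k)=(M_r(p)+o(1))\binom nk.
$$
If also $1+rq>p^{1-s}$, then for large $n$ the only extremal families are the copies of $\cB_r(n)\cap\binom{[n]}k$.
\end{theorem}

After taking complements, our task is to cover $[n]$ by $r$ members of a family of large measure. Wu and Feng \cite[Lemma 3.2]{WF} average over covers by using a random partition in which a partition of $d$ points into $a$ blocks has probability $t^{d-a}\prod_{j<a}(1-jt)$. This imitates a random colouring with $1/t$ colours even when $1/t$ is not an integer, but their lemma requires $d\le1/t$. We take $t=q$ and use the sequential form of this law, a Chinese restaurant process \cite{P}. The next point joins each existing block with probability $q$ and starts a new block with probability $1-aq$.

Two obstacles arise when the process runs on all of $[n]$. The weight $1-aq$ may become negative, and a block may leave the family. We meet the first by charging the negative weight to the best block. We meet the second by removing a block that cannot grow and passing its weight to the survivors, in the spirit of the ``go with the winners'' method of Aldous and Vazirani \cite{AV}. A correction term pays for these removals. Theorem~\ref{M1} also has a probabilistic relative, which we do not use: Dance \cite{D} proved that $\mathbb P(X\le1)\le\max\{e,1+\lambda\}e^{-\lambda}$ for a sum $X$ of independent $[0,1]$-valued variables with mean $\lambda$.

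Section~\ref{se2} contains the standard reductions and a numerical lemma. Section~\ref{se3} develops the partition process and proves the main inequality. Section~\ref{se4} identifies the tight cases and deduces the three theorems.

\section{Basic tools}\label{se2}

From now on we fix $p$ and $r\ge s=\lceil1/q\rceil$, and put
$$
\theta=sq-1,\qquad N=\max\{p^{1-s},1+rq\},\qquad K=N-\theta,\qquad \gamma=N-p^{1-s}.
$$
Thus $s\ge2$, $0\le\theta<q$ and $\gamma\ge0$. We write $\nu=\mu_q$, taken on the ground set of the family in question.

A list of families \textit{covers} a set $X$ if one can choose a member of each so that their union contains $X$. The empty list covers only $\emptyset$. Call $\cD\subseteq2^{[n]}$ \textit{admissible} if it is closed under taking subsets, contains all singletons, and $r$ copies of it do not cover $[n]$. If $\cA$ is non-trivial and $r$-wise intersecting, then
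\begin{equation}\label{eq:complement}
\cD=\{D\subseteq[n]:D\cap A=\emptyset\text{ for some }A\in\cA\}
\end{equation}
is admissible and $\nu(\cD)\ge\mu_p(\cA)$.

For $i<j$, the \textit{shift} $\sigma_{ij}$ replaces $i$ by $j$ in each member that contains $i$ but not $j$, unless the resulting set is already present. An \textit{ideal} is a nonempty family that is closed under taking subsets and fixed by all these shifts. The following is the complementary form of the usual shifting lemma; see \cite{F87}.

\begin{lemma}\label{lem:shift}
Shifts preserve admissibility and $\nu$. Every admissible family becomes an admissible ideal after finitely many shifts.
\end{lemma}

For an ideal $\cD$ on $[n]$, define its two \textit{sections} on $[n-1]$ by
$$
\cD^0=\{D\subseteq[n-1]:D\in\cD\},\qquad \cD^1=\{D\subseteq[n-1]:D\cup\{n\}\in\cD\}.
$$
Then
\begin{equation}\label{eq:sections}
\nu(\cD)=p\,\nu(\cD^0)+q\,\nu(\cD^1),\qquad \nu(\cD^1)\le\nu(\cD^0).
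\end{equation}
We call the ideal $\{\emptyset\}$ \textit{dead}; its measure is $p^n$. Every other ideal contains $\{n\}$, and both of its sections are ideals.

The next bound is needed only for stability. It is the complementary form of a special case of \cite[Lemma 2.2]{WF}, whose coupling follows Chang, Liu and Liu \cite{CLL}.

\begin{lemma}[Additive bound]\label{lem:additive}
If $\cG_1,\ldots,\cG_s\subseteq2^Y$ and $\sum_i\nu(\cG_i)>s-1$, then $\cG_1,\ldots,\cG_s$ cover $Y$.
\end{lemma}

\begin{lemma}[Numerical bounds]\label{lem:num}
The following statements hold.
\begin{enumerate}
\item[(i)] $1+sq\le p^{1-s}$.
\item[(ii)] If $h$ is an integer with $1\le h\le s-1$, $y=hq$ and $y\le w\le1$, then
$$
(K-\gamma)(p^h-1+w)\ge w(y-q)+2(w-y)\ge0.
$$
\item[(iii)] If $0\le\ell\le s-2$, then
$$
1+(K-1-\ell q)(p-\ell q)p^{\ell-1}\le Kp^\ell,
$$
with strict inequality for $\ell>0$.
\end{enumerate}
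\end{lemma}

\begin{proof}
Put $u_h=p^{-h}(2-(h+1)q)$. Then $u_1=2$, and Bernoulli's inequality gives
$$
u_{h+1}-u_h=qp^{-h-1}(1-(h+1)q)\in[0,q]\qquad(1\le h\le s-2).
$$
Hence, for $1\le h\le s-1$, we have $u_h\le2+(h-1)q$ and
\begin{equation}\label{eq:u}
2\le u_h\le u_{s-1}=p^{1-s}(1-\theta)\le p^{1-s}-\theta=K-\gamma.
\end{equation}
Since $1+sq=2+\theta$, this proves (i). For (ii), note that $p^h-1+w\ge0$ and
\begin{align*}
u_h(p^h-1+w)&=2-y-q-u_h(1-w)\\
&\ge2-y-q-(2+y-q)(1-w)=w(y-q)+2(w-y).
\end{align*}

The inequality in (iii) is equivalent to $G(\ell)\le0$, where
$$
G(x)=p^{1-x}-(1+xq)(p-xq)-Kxq.
$$
This function is strictly convex and $G(0)=0$. Since $0\le\theta/q<1$, we have $p^{\theta/q}\le1-\theta$. Thus \eqref{eq:u} gives $G(p/q)=p(p^{1-s}p^{\theta/q}-K)\le0$. As $s-2<p/q$, statement (iii) follows.
\end{proof}

\section{Partitioning one coordinate at a time}\label{se3}

Suppose that the last coordinates of an admissible ideal have been divided into blocks. Each block is represented by the ideal of sets that can still be added to it. A member of the cover that has not yet been used is represented by the ideal $\cE$ of the empty block. This leads to the following definition.

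A \textit{system} on $[n]$ consists of ideals $\cD_1,\ldots,\cD_b\subseteq\cE\subseteq2^{[n]}$ and an integer $m$ such that
\begin{itemize}
\item $0\le b\le s$ and $0\le m\le r-s$;
\item $\cE$ contains all singletons;
\item the list formed by $\cD_1,\ldots,\cD_b$ and $m$ copies of $\cE$ does not cover $[n]$.
\end{itemize}
In particular $n\ge1$. The \textit{order} of the system is $\ell=b+m$. The system is \textit{full} if $b=s$, and \textit{critical} if its list covers $[n-1]$. A critical system with exactly $h$ dead ideals satisfies
\begin{equation}\label{eq:critical}
n\ge\ell-h+1.
\end{equation}
Indeed, choose members that partition $[n-1]$. Each of the $\ell-h$ ideals that are not dead supplies a nonempty part, since an empty part could be replaced by $\{n\}$.

A \textit{state} $S$ is either a full system, or a system with $b<s$ together with a \textit{mark} $a\in\{0,\ldots,b\}$. Write $x_i=\nu(\cD_i)$. For a full state, put
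\begin{equation}\label{eq:full}
V=q\sum_{i=1}^sx_i-\theta\max_ix_i,\qquad \omega=\psi=\tau=0.
\end{equation}
For a state that is not full, put
$$
g=1-bq>0,\qquad\omega=1-aq,\qquad V=q\sum_{i=1}^ax_i+\omega z,
$$
where, with $u_+=\max\{u,0\}$,
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
&z&\psi&\tau\\ \hline
a<b\ &\ \frac1{b-a}\sum_{i>a}x_i\ &g&p^{(n-m-s)_+}\\
a=b\ &\nu(\cE)&\ K-1-\ell q\ &\ p^{(n-m-s+1)_+}.
\end{array}
$$
Thus the first $a$ ideals act as the blocks of the random partition. The other $b-a$ ideals stand in for the empty block until they run out. In every case the \textit{value} $V$ is a convex combination of measures and is nondecreasing in each of them. We also have
\begin{equation}\label{eq:psi}
(K-1-\ell q)-g=N-1-(s+m)q\ge0,
\end{equation}
so $\psi\ge g>0$ when the state is not full. The \textit{slack} of a state is
$$
\delta(S)=(N-\theta\tau)p^\ell-V-\psi\omega p^{n-1}.
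$$
We show that the slack is nonnegative by means of three reductions.

\begin{lemma}[Restriction]\label{lem:restrict}
Let $S$ be a state that is not critical, and let $S^0$ be obtained by replacing every ideal by its $0$-section. Then $S^0$ is a state and $\delta(S)\ge\delta(S^0)$. The inequality is strict if $S$ is not full.
\end{lemma}

\begin{proof}
The list does not cover $[n-1]$, so $S^0$ is a state. Neither $V$ nor $\tau$ decreases, and the term $\psi\omega p^{n-1}$ is divided by $p$.
\end{proof}

Next, let $S$ be a critical state with no dead ideal. To \textit{give $n$ to $\cD_i$} means to replace $\cD_i$ by $\cD_i^1$, and every other ideal, including $\cE$, by its $0$-section. The new list does not cover $[n-1]$, since such a cover would extend to a cover of $[n]$. We define a random successor $S'$ as follows.

If $S$ is full, choose $j$ maximizing $\nu(\cD_j^0)$. Give $n$ to $\cD_j$ with probability $q-\theta$, and to each other $\cD_i$ with probability $q$.

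If $S$ is not full, give $n$ to each of $\cD_1,\ldots,\cD_a$ with probability $q$ and keep the mark. These outcomes are \textit{old}. With the remaining probability $\omega$, the outcome is \textit{new} and is formed in one of two ways.
\begin{itemize}
\item If $a<b$, choose $i>a$ uniformly, give $n$ to $\cD_i$, and move it to position $a+1$.
\item If $a=b$, append $\cD_{b+1}=\cE$, lower $m$ by one, and give $n$ to $\cD_{b+1}$.
\end{itemize}
A new outcome receives the mark $a+1$ unless it is full. Every outcome has order $\ell$ and is a state, with one exception: if $a=b$ and $m=0$, the new outcome has $m=-1$. We call this outcome \textit{overdrawn}. It need not satisfy any covering condition, but we define its slack by the same formulas.

\begin{lemma}[Partition step]\label{lem:step}
If $S$ is critical and has no dead ideal, then $\delta(S)\ge\E\,\delta(S')$. An overdrawn outcome has nonnegative slack, and its slack is positive if $\gamma>0$ and $\ell>0$.
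\end{lemma}

\begin{proof}
Primes refer to $S'$. We write $x_i^0,x_i^1,z^0,z^1$ for the quantities obtained from $x_i,z$ by taking sections.

Suppose first that $S$ is full. Every outcome has $\max_ix_i'\le x_j^0$. By \eqref{eq:sections},
\begin{equation}\label{eq:fullstep}
\E V'\ge q\Bigl(\sum_ix_i+\theta(x_j^0-x_j^1)\Bigr)-\theta x_j^0=q\sum_ix_i-\theta x_j\ge V.
\end{equation}

If $S$ is not full, it suffices to prove
\begin{equation}\label{eq:three}
\E V'\ge V,\qquad \E[\psi'\omega']\ge p\psi\omega,\qquad \E\tau'\ge\tau.
\end{equation}
The term $q\sum_{i\le a}x_i'$ of $V'$ has expectation $q\sum_{i\le a}x_i$. In an old outcome, the rest of $V'$ is $\omega z^0$. Given a new outcome, the rest has expectation at least $qz^1+(\omega-q)z^0$. This is an equality if $a\le b-2$ or $a=b\le s-2$. If $a=b-1$, it holds because $\omega-q>0$ and $\cD_b^0\subseteq\cE^0$. If $a=b=s-1$, it holds because $\omega-q=-\theta$ and $\max_ix_i'\le\nu(\cE^0)$. The first inequality in \eqref{eq:three} now follows from
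$$
(1-\omega)\omega z^0+\omega\bigl(qz^1+(\omega-q)z^0\bigr)=\omega z.
$$

In an old outcome $\psi'\omega'=\psi\omega$. In a new outcome $\psi'\omega'\ge\psi(\omega-q)$; here we use \eqref{eq:psi} if $a=b-1$, and $\omega-q\le0$ if $S'$ is full. Hence $\E[\psi'\omega']\ge\psi(\omega-q\omega)=p\psi\omega$.

Every outcome that is not full has $\tau'\ge\tau$. A full outcome can occur only when $a=b=s-1$. In that case \eqref{eq:critical} gives $n\ge m+s$, so the old outcomes have $\tau'=\tau/p$. Their total probability is $(s-1)q=p+\theta\ge p$. This proves \eqref{eq:three}.

Finally, let $S'$ be overdrawn. Then $b'=\ell+1$, $V'\le1$ and $n'\ge\ell$ by \eqref{eq:critical}. If $b'=s$, then $\delta(S')\ge Np^{s-1}-1=\gamma p^{s-1}$. Otherwise $\ell\le s-2$ and
$$
\delta(S')\ge Kp^\ell-1-(K-1-\ell q)(p-\ell q)p^{\ell-1},
$$
so Lemma~\ref{lem:num}(iii) applies.
\end{proof}

It remains to treat a critical state $S$ with $h\ge1$ dead ideals. Deleting them gives a system of order $\ell-h$ with the same $n$ and $m$. Let $S_c$ denote this system with mark $c$. Put $y=hq$, and let $w$ be the total coefficient of the dead ideals in $V$.

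If $S$ is full, then $w=\min\{y,1\}$, and we set $\alpha=1-w$ and $\beta=0$. If $S$ is not full, let $a'$ be the number of survivors among $\cD_1,\ldots,\cD_a$, and set
$$
g'=g+y,\qquad \alpha=\frac{w(1-g')}{g'},\qquad \beta=1-\frac w{g'}.
$$
Here every $\cD_i$ has coefficient at least $q$, so $y\le w\le g'\le1$. In all cases $\alpha,\beta\ge0$ and $\alpha+\beta=1-w$. Terms with coefficient zero are omitted below.

\begin{lemma}[Deletion]\label{lem:delete}
With this notation,
$$
\delta(S)\ge\alpha\,\delta(S_0)+\beta\,\delta(S_{a'})+\gamma p^{\ell-h}(p^h-1+w).
$$
\end{lemma}

\begin{proof}
If $h=s$, then $V=p^n\le p^{\ell-s+1}$ by \eqref{eq:critical}. Thus $\delta(S)\ge\gamma p^\ell$, as required. Assume $h<s$ and put $C=N-\theta\tau\ge K$. We show that
\begin{equation}\label{eq:delete}
\delta(S)\ge\alpha\,\delta(S_0)+\beta\,\delta(S_{a'})+Cp^{\ell-h}(p^h-1+w)-\Delta p^{n-1}
\end{equation}
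for some $\Delta\le w(y-q)+2(w-y)$. Since $p^{n-1}\le p^{\ell-h}$ by \eqref{eq:critical}, the result then follows from Lemma~\ref{lem:num}(ii).

\smallskip
\noindent\textit{Case 1: $S$ is full.}
Here $w=y$ and $C=N$. The maximum in \eqref{eq:full} is at least the mean $V(S_0)$ of the surviving measures. Hence
\begin{equation}\label{eq:fulldelete}
V(S)\le yp^n+(1-y)V(S_0).
\end{equation}
The state $S_0$ has $\psi\omega=y-\theta$ and $\tau p^{\ell-h}=p^{\max\{n,\ell\}-h}\ge p^{n-1}$. Therefore
$$
V(S_0)\le Np^{\ell-h}-yp^{n-1}-\delta(S_0),
$$
and \eqref{eq:delete} holds with $\Delta=py-(1-y)y=y(y-q)$.

\smallskip
\noindent\textit{Case 2: $S$ is not full.}
Put $b'=b-h$, so that $b'q=1-g'$. If $b'=0$, then $\alpha=0$. If $a<b$ and $a'=b'$, then $w=g'$ and $\beta=0$. So whenever these states occur, $S_0$ belongs to the first row of the table and $S_{a'}$ belongs to the same row as $S$. We claim that
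$$
V(S)=wp^n+\alpha V(S_0)+\beta V(S_{a'}).
$$
On the right, each survivor among $\cD_1,\ldots,\cD_a$ has coefficient $\alpha/b'+\beta q=q$. On both sides, the remaining weight $1-w-a'q$ is shared equally by the other survivors if $a<b$, and lies on $\cE$ if $a=b$. This proves the claim.

The state $S_0$ has $\psi\omega=g'$, and its parameter $\tau$ is at least that of $S$. The state $S_{a'}$ has parameters $\psi+y$, $\omega'=1-a'q$ and $\tau$. Substitution gives \eqref{eq:delete} with
\begin{align*}
\Delta&=pw+\psi\omega-\alpha g'-\beta(\psi+y)\omega'\\
&=w(y-q)+wg+\psi\omega-\beta(\psi+y)\omega'.
\end{align*}
If $a=b$, then $w=y$ and $\omega=\beta\omega'=g$, so $\Delta=y(y-q)$.

If $a<b$, put $h_1=a-a'$, $h_2=h-h_1$ and $\xi=w-y$. Then
$$
w=h_1q+\frac{h_2\omega}{b-a},\qquad \xi=\frac{h_2g}{b-a},\qquad \omega'=\omega+h_1q.
$$
Also $\psi=g$ and $\beta(\psi+y)=g-\xi$. It follows that
$$
\Delta-w(y-q)=g(w-h_1q)+\xi\omega'=\xi(\omega+\omega')\le2\xi.
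$$
This is the required bound on $\Delta$.
\end{proof}

\begin{prop}[Partition bound]\label{prop:main}
Every state has nonnegative slack. In particular, every full system of order $\ell$ satisfies $V\le Np^\ell$.
\end{prop}

\begin{proof}
Use induction on $n+\ell$. One of Lemmas~\ref{lem:restrict}, \ref{lem:step} and \ref{lem:delete} applies to every state. Each bounds the slack from below by a nonnegative combination of slacks of states with smaller $n+\ell$, plus a nonnegative term.
\end{proof}

\section{Proofs of Theorems \ref{M1}, \ref{M2} and \ref{M3}}\label{se4}

\begin{proof}[Proof of Theorem \ref{M1}]
Suppose that $s\le r$. By \eqref{eq:complement} and Lemma~\ref{lem:shift}, it suffices for the upper bound to consider an admissible ideal $\cD$. Take $\cD_1=\cdots=\cD_s=\cE=\cD$ and $m=r-s$. This is a full system of order $r$ and value $\nu(\cD)$. Proposition~\ref{prop:main} gives
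$$
\nu(\cD)\le Np^r=\max\{p^{r-s+1},\,p^r(1+rq)\}.
$$

The family $\cB_r(n)$ attains the second term. For the first term we use the direct extension of the constructions in \cite{T22}. Put $t=r-s+1$ and
$$
\cH_n=\Bigl\{A\subseteq[n]:[t]\subseteq A,\ n-|A|<\frac{n-t}{s-1}\Bigr\}\cup\bigl\{[n]\setminus\{i\}:i\in[t]\bigr\}.
$$
A subfamily with empty intersection must contain all $t$ sets of the second kind and at least $s$ sets of the first kind. As $t+s=r+1$, the family $\cH_n$ is $r$-wise intersecting. For large $n$ it contains every $(n-1)$-set, so it is non-trivial. Since $q<\frac1{s-1}$, the law of large numbers gives $\mu_p(\cH_n)\to p^t$.

If $s>r$, then $q<1/r$. For large $n$, the family $\{A:n-|A|<n/r\}$ is non-trivial and $r$-wise intersecting, and its measure tends to $1$.
\end{proof}

We turn to stability and assume that $\gamma>0$. Then $N=1+rq$, and Lemma~\ref{lem:num}(i) gives $r\ge s+1$. Put
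$$
N^-=\max\{p^{1-s},1+(r-1)q\}<N.
$$
Proposition~\ref{prop:main}, with $r-1$ in place of $r$, shows that
\begin{equation}\label{eq:smaller}
V\le N^-p^\ell\qquad\text{for every full system with }m<r-s.
\end{equation}
Call a state \textit{tight} if its slack is zero. Call a full system of order $r$ \textit{terminal} if either $n=r$, or $n>r$ and the system is critical with a dead ideal. Call it \textit{special} if $n=r$, one $\cD_i$ is dead, and all the others equal $\binom{[r]}{\le1}$.

\begin{lemma}[Tight systems]\label{lem:tight}
If $\gamma>0$, then every tight terminal system is special.
\end{lemma}

\begin{proof}
In each reduction of a tight state, every outcome with positive coefficient has slack zero. Lemmas~\ref{lem:restrict} and \ref{lem:delete} also give the following facts.
\begin{enumerate}
\item[(a)] A tight state that is not full is critical.
\item[(b)] If a tight critical state has a dead ideal, then $p^h-1+w=0$, so $h=1$ and $w=q$. If the state is not full, then $\beta>0$ and the dead ideal is one of $\cD_1,\ldots,\cD_a$, because the others have coefficient greater than $q$.
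\end{enumerate}

We first show that a tight state that is not full satisfies
\begin{equation}\label{eq:invariant}
n-\ell+a=1.
\end{equation}
If it has a dead ideal, pass to $S_{a-1}$. Otherwise pass to a new outcome of the partition step. Repeat until the outcome is overdrawn or a full system. By (a) and (b), the slack remains zero, and $n-\ell+a$ is constant before the last move. A full system reached in this way has $m<r-s$, so it is not tight by \eqref{eq:smaller}. Thus the last outcome is overdrawn, and Lemma~\ref{lem:step} forces its order to be zero. The preceding state is critical with $\ell=a=0$, and therefore has $n=1$. This proves \eqref{eq:invariant}.

Now let $S$ be a tight, critical, full system of order $r$ with a dead ideal. By (b), $h=1$ and $S_0$ is tight, so \eqref{eq:invariant} gives $n=r$. The state $S_0$ is critical and has no dead ideal. Giving $n$ to any one of its ideals $\cD_i$ yields a tight state of order $r-1$ on $[r-1]$, with mark $1$. By (a) and \eqref{eq:critical}, this state has a dead ideal. By (b), that ideal is $\cD_i^1$. Hence $\{r-1,r\}\notin\cD_i$, and so $\cD_i\subseteq\binom{[r]}{\le1}$. The value \eqref{eq:full} is strictly increasing in each $x_i$, and a special system has value
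$$
qp^r+p(p^r+rqp^{r-1})=Np^r.
$$
Therefore $S$ is special.

Finally, let $S$ be any tight full system of order $r$ on $[r]$. Restrictions and partition steps lead to a tight critical full system with a dead ideal. By the previous paragraph, its ground set is still $[r]$. So no move was made, and $S$ is special.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M2}]
Implicit constants depend only on $r$ and $P$, and $\eta$ is sufficiently small. For an $(r+1)$-set $W$, let $\cC_W=\{D\subseteq[n]:|D\cap W|\le1\}$. By \eqref{eq:complement}, it suffices to show that every admissible family of measure at least $Np^r-\eta$ lies in some $\cC_W$.

\smallskip
\noindent\textit{Step 1: a uniform gap.}
We claim that there is $\varepsilon\in(0,1)$ such that every terminal system that is not special has slack at least $\varepsilon$ for all $p\in P$. If $n>r$ and $h\ge2$, Lemma~\ref{lem:delete} gives such a bound. If $n>r$ and $h=1$, replace the dead ideal by $\cE$ and lower $m$ by one. The result is a full system of order $r-1$ with value at least $V(S_0)$. By \eqref{eq:fulldelete} and \eqref{eq:smaller},
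$$
V(S)\le qp^n+N^-p^r.
$$
This gives a uniform gap for large $n$. Only finitely many systems remain. The slack of each is continuous in $p$, and is positive on $P$ by Lemma~\ref{lem:tight}. The claim follows by compactness.

\smallskip
\noindent\textit{Step 2: ideals.}
Let $\cD$ be an admissible ideal with $\nu(\cD)\ge Np^r-\eta$. Admissibility gives $n\ge r+1$. Consider the nonnegative measure
$$
\tilde\nu(\cG)=\nu(\cG)-\varepsilon\,\nu\bigl(\{D\in\cG:D\cap[r]=\{1\}\}\bigr),
$$
and define $\tilde V$ by \eqref{eq:full} with $\tilde\nu$ in place of $\nu$. For $n>r$, this measure also satisfies \eqref{eq:sections}. Hence restriction does not decrease $\tilde V$. Likewise, \eqref{eq:fullstep}, with $j$ chosen according to $\tilde\nu$, shows that some outcome of the partition step does not decrease $\tilde V$.

Start from the full system used in the proof of Theorem~\ref{M1}. These moves lead to a terminal system with $\tilde V\ge\tilde\nu(\cD)$. If it is special, then $\tilde V=Np^r-\varepsilon qp^r$. Otherwise $\tilde V\le V\le Np^r-\varepsilon$. Writing $\cL=\{B\subseteq[n]\setminus[r]:B\cup\{1\}\in\cD\}$, we obtain in both cases
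$$
\nu(\cD)-\varepsilon qp^{r-1}\nu(\cL)\le Np^r-\varepsilon qp^r.
$$
Thus $\nu(\cL)\ge p-O(\eta)$.

For $B\in\cL$ and $i\in[r]$, we have $B\cup\{i\}\in\cD$. So $r$ copies of the ideal $\cL$ do not cover $[n]\setminus[r]$. Moreover, Lemma~\ref{lem:num}(i) and $r>s$ give
$$
Np^r=p^r(1+rq)<p^s(1+sq)\le p.
$$
Hence $\nu(\cL)>Np^r$, and the proof of Theorem~\ref{M1} shows that $\cL$ is not admissible. It therefore misses a singleton, and so it misses $\{r+1\}$. As a family on $[n]\setminus[r+1]$, it has measure $1-O(\eta)$. By Lemma~\ref{lem:additive} and $r-1\ge s$, there are $B_1,\ldots,B_{r-1}\in\cL$ with union $[n]\setminus[r+1]$. The sets $B_i\cup\{i\}\in\cD$ cover everything except $\{r,r+1\}$. Thus $\{r,r+1\}\notin\cD$, which gives $\cD\subseteq\cC_{[r+1]}$.

\smallskip
\noindent\textit{Step 3: undoing a shift.}
Let $\cG$ be admissible with $\nu(\cG)\ge Np^r-\eta$, and suppose that $\sigma_{ij}(\cG)\subseteq\cC_W$. By Lemma~\ref{lem:shift} and Step~2, it remains to show that $\cG$ lies in some $\cC_{W'}$. This is clear if $W$ contains both or neither of $i,j$.

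Otherwise put $U=W\setminus\{i,j\}$, so that $|U|=r$ and $\cG\subseteq\cC_{U\cup\{i\}}\cup\cC_{U\cup\{j\}}$. Suppose that $\cG$ lies in neither family. Then $\{u,i\},\{u',j\}\in\cG$ for some $u,u'\in U$. Put $Y=[n]\setminus(U\cup\{i,j\})$ and $\cG(B)=\{Z\subseteq Y:B\cup Z\in\cG\}$. Since $\nu(\cC_W\setminus\sigma_{ij}(\cG))\le\eta$, every $v\in U$ satisfies
$$
\nu(\cG(\{v\}))\ge1-O(\eta),\qquad \nu(\cG(\{v,i\}))+\nu(\cG(\{v,j\}))\ge1-O(\eta);
$$
here we use that the shift changes neither left-hand side.

Choose $v\in U\setminus\{u,u'\}$. By symmetry, assume that $\nu(\cG(\{v,j\}))\ge\frac13$. By Lemma~\ref{lem:additive}, this family and the $r-2\ge s-1$ families $\cG(\{v'\})$ with $v'\in U\setminus\{u,v\}$ cover $Y$. Together with $\{u,i\}$, we obtain $r$ members of $\cG$ with union $[n]$. This contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{M3}]
For large $n$, the families
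$$
\cB_r(n)\cap\binom{[n]}k\qquad\text{and}\qquad\Bigl\{A\in\binom{[n]}k:A\cap[k+1]\in\cH_{k+1}\Bigr\}
$$
are $r$-wise intersecting. Both contain $\binom{[k+1]}k$, so they are non-trivial. Their densities tend to $p^r(1+rq)$ and $p^{r-s+1}$, the latter by concentration of the hypergeometric distribution. This gives the lower bound.

Let $\cA$ be extremal, and let $\cA^\uparrow$ consist of all supersets of its members. This family is non-trivial and $r$-wise intersecting. By double counting, its density in each layer above $k$ is at least $|\cA|/\binom nk$. With $p_n=k/n+n^{-1/3}$, Chebyshev's inequality gives
$$
\mu_{p_n}(\cA^\uparrow)\ge(1-o(1))\,|\cA|\Big/\binom nk.
$$
Since $1/q$ is not an integer, $s$ is constant near $p$ and $M_r$ is continuous at $p$. Theorem~\ref{M1} now gives the upper bound.

Suppose that $1+rq>p^{1-s}$, and let $P$ be a small closed interval centred at $p$. We have $\mu_{p_n}(\cA^\uparrow)\ge M_r(p_n)-o(1)$. By Theorem~\ref{M2}, $\cA$ lies in a copy of $\cB_r(n)$ for large $n$. Being extremal, it is the whole $k$th layer of that copy.
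\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} D. Aldous and U. Vazirani, ``Go with the winners'' algorithms, \emph{Proc. 35th IEEE Symposium on Foundations of Computer Science} (1994), 492--501.
\bibitem{BL} J. Balogh and W. Linz, Short proofs of three results about intersecting systems, \emph{Combinatorial Theory} 4 (2024).
\bibitem{BD} A. Brace and D. E. Daykin, A finite set covering theorem, \emph{Bull. Austral. Math. Soc.} 5 (1971), 197--202.
\bibitem{CLL} F. Chang, H. Liu and M. Liu, A sharp $p$-biased product bound for $r$-cross-intersecting families, arXiv:2606.15618.
\bibitem{D} C. R. Dance, An inequality for the sum of independent bounded random variables, \emph{J. Theoret. Probab.} 27 (2014), 358--369.
\bibitem{F87} P. Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, 81--110.
\bibitem{FT03} P. Frankl and N. Tokushige, Weighted multiply intersecting families, \emph{Studia Sci. Math. Hungar.} 40 (2003), 287--291.
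\bibitem{FT06} P. Frankl and N. Tokushige, Weighted non-trivial multiply intersecting families, \emph{Combinatorica} 26 (2006), 37--46.
\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 18 (1967), 369--384.
\bibitem{OV} J. O'Neill and J. Verstra\"ete, Non-trivial $d$-wise intersecting families, \emph{J. Combin. Theory Ser. A} 178 (2021), 105369.
\bibitem{P} J. Pitman, \emph{Combinatorial Stochastic Processes}, Lecture Notes in Math. 1875, Springer, 2006.
\bibitem{T08} N. Tokushige, Brace--Daykin type inequalities for intersecting families, \emph{European J. Combin.} 29 (2008), 273--285.
\bibitem{T22} N. Tokushige, The maximum measure of non-trivial 3-wise intersecting families, arXiv:2203.17158.
\bibitem{WF} Y. Wu and L. Feng, Random partition for Tokushige's $r$-wise intersecting conjecture, arXiv:2606.31075.
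\end{thebibliography}

\end{document}
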